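# The far tail of the critical order-parameter distribution: the prefactor law for two-dimensional Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical order-parameter density of a periodic system is expected to decay as $x^{\psi}\exp(-a_\infty x^{\delta+1})$, with $\psi=(\delta-1)/2$. We prove this law for the square-lattice Potts model with any real $2\le q<4$. For three states the tail is $x^{13/2}\exp(-a_\infty x^{15})$, and the two-component order parameter has prefactor $x^{13}$ in an open cone of directions. We first obtain, from crossing estimates alone, an asymptotically exact finite-size formula for each individual probability in the tail. The pure powers then follow from the convergence of random-cluster loops to a conformal loop ensemble, which we take from a recent preprint.

## I. Introduction

The tail of the critical order-parameter distribution is difficult to simulate, because its probabilities lie far below those that importance sampling can record. For periodic boundary conditions, scaling arguments [1–4] predict

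$$
p^*(x)\simeq p_\infty x^{\psi}\exp(-a_\infty x^{\delta+1}),\qquad \psi=\frac{\delta-1}{2}. \tag{1}
$$

The extension $\psi=n(\delta-1)/2$ has been argued for $O(n)$ models [5]. Using entropic sampling on lattices up to $L=140$, Malakis and Fytas [6] observed the 2D Ising value $\psi=7$ over a wide window.

The rigorous results known to us all concern the Ising model. Camia, Garban and Newman [7] proved the leading decay $\exp(-ax^{16})$. Camia, El Dakkak and Peccati [8] related the prefactor heuristically to an integrated excess magnetization, and controlled that integral on the torus under a scaling hypothesis. Most recently, Ref. [9] obtained the density asymptotics for a window in the infinite plane, where the boundary of the window changes the prefactor. These works use special features of the Ising model, such as the GHS inequality or explicit spin correlations.

Here we establish Eq. (1), in its original periodic setting, for a family of universality classes. The Ising case is included, but the main content is $q>2$, where we know of no earlier proof even of the leading decay $\exp(-a_\infty x^{\delta+1})$.

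In Sec. II we study the critical model in a small field and show that its free energy on the torus equals the bulk free energy up to an exponentially small error. In Sec. III we derive the finite-size formula (Theorem 1) and the prefactor law (Theorem 2). The preprint [10] is used only for Theorem 2 and its consequences. Sec. IV discusses what remains open.

## II. The critical Potts model in a small field

Fix weights $w_0=1$ and $w_1,\dots,w_n\ge1$ with $q=\sum_jw_j<4$. Put $\rho_j=w_j/q$ and $p_c=\sqrt q/(1+\sqrt q)$. A configuration on the $L\times L$ torus consists of a set $\omega$ of open edges and a coloring $\sigma$, with values in $\{0,\dots,n\}$, that is constant on each open cluster $\mathsf C$. In a field $\mathbf h=(h_1,\dots,h_n)$, with $h_0=0$, its weight is

$$
p_c^{|\omega|}(1-p_c)^{2L^2-|\omega|}\prod_{\mathsf C}w_{\sigma(\mathsf C)}\,e^{-h_{\sigma(\mathsf C)}|\mathsf C|}. \tag{2}
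$$

We write $P_{L,\mathbf h}$ for the resulting law and $P_L$ for the zero-field law. The total weight at zero field is $Z_L$. Under $P_L$ the edges form the critical random-cluster model, and the clusters are colored independently with probabilities $\rho_j$. The corresponding law in the plane is $\mathbb P$, with edge marginal $\phi$.

The order parameter of a set $S$ is

$$
M_S=\sum_{v\in S}\eta(v),\qquad \eta_j(v)=\rho_j-\mathbf 1\{\sigma_v=j\},\quad 1\le j\le n .
$$

We write $M$ when $S$ is the whole torus. The field reweights $P_L$ by $e^{\mathbf h\cdot M}$. Two cases are of main interest:

- For $n=1$, $M=N_0-L^2/q$ is the scalar Potts order parameter, where $N_j$ counts the sites of color $j$.
- For $n=2$ and $w_1=w_2=1$, $M$ is the full order parameter of the three-state model.

Let $\Lambda_R=[-R,R]^2\cap\mathbb Z^2$. The zero-field random-cluster measure in $\Lambda$ with boundary condition $\xi$ is $\phi^\xi_\Lambda$, with $\xi=0$ free and $\xi=1$ wired. Set

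$$
\theta(R)=\phi(0\leftrightarrow\partial\Lambda_R),\qquad b(R)=R^2\theta(R).
$$

We use the maximum norm and omit integer parts. Besides the FKG and Holley inequalities, we need two published inputs.

**(F1) Crossing estimates [11,12].** Open and dual crossings of a rectangle of fixed shape have probability at least $c>0$, for any boundary condition at macroscopic distance. The following are standard consequences, for $R\ge 2r$:

- The number of clusters crossing such a rectangle is tight.
- $\phi^\xi_{\Lambda_{2R}}(\Lambda_r\leftrightarrow\partial\Lambda_R)\asymp\theta(R)/\theta(r)$ and $\phi^1_{\Lambda_R}(0\leftrightarrow\partial\Lambda_R)\asymp\theta(R)$.
- An event in $\Lambda_r$ has the same probability under $\phi$ and $\phi^\xi_{\Lambda_R}$, up to a factor $1+O((r/R)^c)$.

Moreover,

$$
c(r/R)^{1/2}\le\theta(R)/\theta(r)\le C(r/R)^{c},\qquad 1\le r\le R. \tag{3}
$$

For the lower bound, note that an interface crosses a rectangle of size $R$ with probability at least $c$. It then meets one of $O(R/r)$ boxes on the midline. A primal and a dual arm from scale $r$ to scale $R$ therefore coexist with probability at least $cr/R$. By FKG and self-duality, this probability is at most $C(\theta(R)/\theta(r))^2$.

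**(F2) Chains of large clusters [13, Sec. 7.3].** For $q<4$, a rectangle is crossed with high probability by a chain of macroscopic clusters, consecutive ones being joined by a closed edge. Applied to four rectangles, this gives the following. For each $\varepsilon>0$ there is $\alpha>0$ such that, for large $R$ and with $\phi^0_{\Lambda_{4R}}$-probability at least $1-\varepsilon$, the annulus $\Lambda_{2R}\setminus\Lambda_R$ contains a lattice circuit around the origin, each site of which starts an open path of diameter at least $\alpha R$.

For a field with positive components define

$$
h=\min_{j\ge1}h_j,\qquad \ell=\ell(h)=\min\{R\ge1:hb(R)\ge1\},\qquad \mathcal N=(L/\ell)^2 .
$$

Fix $A\ge1$ and call $\mathbf h$ *admissible* if $h\le A$ and $\max_jh_j\le Ah$. In that case $hb(\ell)\asymp1$. Constants $c,C$ may depend on the weights and on $A$. A *block* is a rectangle with sides between $\ell$ and $2\ell$.

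We begin with fluctuations on a single scale.

**Lemma 1.** *Let $\Lambda$ be a rectangle with sides between $R$ and $3R$. Let $\nu$ be the zero-field law in $\Lambda$, given all edges and colors outside it. Alternatively, let $\Lambda$ be the torus of side $R$ and $\nu=P_R$. Then, for $S\subset\Lambda$ and $k\ge1$,*

$$
\|M_S\|_{L^k(\nu)}\le Ck^{2/3}b(R).
$$

*Proof.* Sum out the colors in $\Lambda$. Joining two clusters multiplies the cluster weight by $1/q$, unless both are attached to the exterior, in which case the factor is $1/w_j$ or $0$. Hence the edges in any sub-box, given the other edges, are dominated by the wired measure.

Given $v_1,\dots,v_k$, let $d_i$ be the distance from $v_i$ to the nearest other point of the list or to the complement of $\Lambda$. On the torus, take the latter distance to be $R/2$. If the cluster of some $v_i$ stays within distance $d_i/3$, its color is independent of the others and $\eta(v_i)$ is centered. The boxes of radius $d_i/3$ are disjoint, so (F1) and Eq. (3) give

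$$
\Big|\nu\Big(\prod_i\eta_{j_i}(v_i)\Big)\Big|\le C^k\prod_i\theta(d_i)\le C^k\theta(R)^k\prod_i\Big(\frac R{1+d_i}\Big)^{1/2}. \tag{4}
$$

Let $\mathcal K(u,v)=(R/(1+|u-v|))^{3/4}$, and define $\mathcal K(u,\partial)$ similarly from the distance to the complement. The $3/2$ power of the last product in Eq. (4) is at most

$$
\prod_i\Big[\mathcal K(v_i,\partial)+\sum_{j\ne i}\mathcal K(v_i,v_j)\Big].
$$

Expanding gives $k^k$ terms, each described by a graph with one arrow leaving each $i$. Average a term over $v_1,\dots,v_k\in\Lambda$. Removing the leaves one at a time costs a factor $C$ each. A remaining cycle of length $m$ contributes at most $C^m$, because the average of $\mathcal K^2$ is bounded. The average of the $3/2$ power is therefore at most $(Ck)^k$. Jensen's inequality gives the lemma for even $k$, and hence for all $k$. ∎

In an admissible field and for $R\le C\ell$, the conditional law in $\Lambda$ has density $e^{\mathbf h\cdot M_\Lambda}/\nu(e^{\mathbf h\cdot M_\Lambda})$ with respect to $\nu$. By Lemma 1, this density and its reciprocal have bounded moments of each order. Thus events of $\nu$-probability at least $c$ keep a probability at least $c'$ in the field. Also, every block $B$ satisfies, in the field,

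$$
\|M_B\|_k\le C_k\,b(\ell). \tag{5}
$$

We shall also use the following *mass estimate*. With $\phi^0_{\Lambda_{3r}}$-probability at least $c$, an open circuit in $\Lambda_{2r}\setminus\Lambda_r$ surrounds the origin and is joined within $\Lambda_{2r}$ to at least $cb(r)$ sites. Indeed, the number of sites of $\Lambda_r$ joined to $\partial\Lambda_{2r}$ has mean at least $cb(r)$ and, by Eq. (3), second moment at most $Cb(r)^2$. The Paley–Zygmund and FKG inequalities give the estimate.

Let us now consider scales larger than $\ell$. For finite $D\subset\mathbb Z^2$, let $\mu_D$ be the model in the field $\mathbf h$ with color $0$ imposed outside $D$. The next lemma adapts an idea of Camia, Jiang and Newman [14], who used chains of clusters pinned by the field in the Ising model.

**Lemma 2.** *Let $\mathbf h$ have positive components. Consider $\mu_D$ with $D\supset\Lambda_R$, or a torus on which the field acts on a set containing $\Lambda_R$. The probability that a lattice path of sites with nonzero colors joins $\Lambda_{3R/4}$ to $\partial\Lambda_R$ is at most $Ce^{-cR/\ell}$.*

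*Proof.* Summing out the colors gives a cluster the weight $W(s)=\sum_jw_je^{-h_js}$, where $s$ counts its sites in the field. The boundary cluster of $\mu_D$ has weight $1$. Since $W$ is log-convex and $W\le W(0)=q$, joining two clusters multiplies the weight by at least $1/q$. So the edges in any box, given the other edges, dominate the free zero-field measure.

Given $\omega$, a cluster has a nonzero color with probability

$$
1-\frac1{W(s)}\le\frac{q-1}{q-1+e^{hs}}\le e^{-hs/q}.
$$

The last inequality follows by comparing logarithmic derivatives in $s$. We may therefore mark the sites of $\Lambda_R$ with probability $1-e^{-h/q}$, independently of each other and of $\omega$, and give color $0$ to every cluster containing a mark.

Put $R_0=K\ell$. Call $\Lambda_{R_0}$ *good* if it is surrounded in $\Lambda_{2R_0}$ by a lattice circuit whose sites are all joined to marks within $\Lambda_{3R_0}$. We claim that under $\phi^0_{\Lambda_{4R_0}}$, with independent marks, this has probability tending to $1$ as $K\to\infty$, uniformly in $h$.

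By (F2), it suffices to show that, for fixed small $\alpha$, all open paths of diameter $\alpha R_0$ starting in $\Lambda_{2R_0}$ are joined to marks with high probability. Each such path crosses one of a bounded number of rectangles $S$ with sides of order $\alpha R_0$, say vertically. The number of crossing clusters in $S$ is tight. It is therefore enough to treat the leftmost crossing $\gamma$ of the $k$th cluster, for fixed $k$. Condition on $\gamma$, which reveals no edge to its right.

Choose of order $\alpha K$ heights $y$ in the middle third of $S$, spaced by $25\ell$. For each, let $x$ be the largest abscissa of $\gamma$ at heights in $[y-3\ell,y+3\ell]$. Put $z=(x,y)$ and $Q=(x+7\ell,y)+\Lambda_{3\ell}$. The square $Q$ lies to the right of $\gamma$. Consider the event that

- an open circuit surrounds $z$ in $z+(\Lambda_{10\ell}\setminus\Lambda_{4\ell})$, and
- an open horizontal crossing of $Q$ is joined within $Q$ to a mark.

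Under $\phi^0_{z+\Lambda_{12\ell}}$ this event has probability at least $c$, by (F1), the mass estimate, FKG and $hb(\ell)\ge1$. On this event, following the circuit from $Q$ until it first meets $\gamma$ joins the mark to $\gamma$, using only edges to the right of $\gamma$.

Given all other edges, the edges of $z+\Lambda_{12\ell}$ to the right of $\gamma$ dominate the corresponding marginal of $\phi^0_{z+\Lambda_{12\ell}}$. This is because they meet the rest of that box only along $\gamma$, which is wired. The boxes for different heights are disjoint, so all trials fail with probability at most $e^{-c\alpha K}$. This proves the claim.

Fix $K$ large and tile the plane by translates of $\Lambda_{R_0}$. By the domination above, each tile is good with probability close to $1$, conditionally on the edges and marks outside its fourfold enlargement. A long path of nonzero colors cannot pass through a good tile. A Peierls count of connected chains of bad tiles completes the proof. ∎

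**Lemma 3.** *Under $\mu_D$, the indicators $\mathbf 1\{\sigma_v=0\}$ satisfy the FKG lattice condition.*

*Proof.* We extend Häggström's argument [15] to the field. The set $T$ of sites with nonzero color has weight $\mathcal W(T)=(1-p_c)^{|\partial T|}Z_T$. Here $\partial T$ is the edge boundary, and $Z_T$ is the partition function of the random-cluster measure $\varphi_T$ on the graph induced by $T$, with cluster weight

$$
U(s)=\sum_{j\ge1}w_je^{-h_js}.
$$

The ratio $U(s+t)/(U(s)U(t))$ is nondecreasing in $s$ and $t$ by log-convexity. It is at most $1$ because $w_j\ge1$. Hence $\varphi_T$ satisfies the lattice condition. For $v\notin T$,

$$
\frac{\mathcal W(T\cup\{v\})}{\mathcal W(T)}=\frac{U(1)\,(1-p_c)^{4-\deg_Tv}}{\varphi_{T\cup\{v\}}(\text{all edges at }v\text{ are closed})}.
$$

The numerator increases with $T$. The denominator decreases, since the measure on a smaller graph is obtained from that on a larger one by conditioning edges to be closed. The ratio is thus increasing in $T$, as required. ∎

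**Proposition 4.** *Suppose that $\Lambda_{2R+1}$ embeds in a torus and that the field acts on a set containing $\Lambda_{2R}$. Up to an error $Ce^{-cR/\ell}$ in total variation, the colors in $\Lambda_{R/2}$ have their $\mu_{\Lambda_R}$ law and are independent of the colors outside $\Lambda_{2R}$.*

*Proof.* Color $0$ has weight $1$, so Eq. (2) has a Markov property: if all outer neighbors of a set $D$ have color $0$, the conditional law in $D$ is $\mu_D$.

Reveal the colors outside $\Lambda_{2R}$, and keep revealing neighbors of revealed sites with nonzero color. By Lemma 2, the unexplored set $D$ contains $\Lambda_R$, except with probability $Ce^{-cR/\ell}$. The conditional law there is $\mu_D$.

It remains to compare $\mu_D$ with $\mu_{\Lambda_R}$, which is $\mu_D$ conditioned on color $0$ outside $\Lambda_R$. Run the same exploration for $\mu_D$ from outside $\Lambda_R$, now revealing only whether each site has color $0$. By Lemma 3, we can sample $\mu_{\Lambda_R}$ along with it so that every revealed $0$ is also a $0$ in the second sample. At the end, the two conditional laws in the unexplored set coincide. By Lemma 2, that set contains $\Lambda_{R/2}$ with the required probability. ∎

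To resolve individual values of $M$ we need a Fourier bound at all frequencies. As in Ref. [7], we obtain it from the conditional independence of the cluster colors.

**Lemma 5.** *For admissible $\mathbf h$, $L\ge C\ell$ and $\mathbf t\in[-\pi,\pi]^n$,*

$$
|E_{L,\mathbf h}e^{i\mathbf t\cdot M}|\le\exp\big[-c\,\mathcal N\min(|\mathbf t|/h,\ |\mathbf t|^2/h^2)\big].
$$

*Proof.* We first show that, for $r\le C\ell$ and any exterior configuration, $\Lambda_{6r}$ contains an entire cluster of size in $[c\,b(r),C_1b(r)]$ with probability at least $c$.

At zero field, domination by the wired measure gives a dual circuit in $\Lambda_{5r}\setminus\Lambda_{4r}$ with probability at least $c$. The law inside the outermost such circuit is free, so the mass estimate supplies the lower bound on the size. The expected number of pairs of sites connected within $\Lambda_{5r}$ is at most $Cb(r)^2$. Markov's inequality therefore supplies the upper bound, for large $C_1$. The statement transfers to the field by the remark after Lemma 1.

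Let $\lambda=\max(h,|\mathbf t|)$. If $\lambda$ is small, take the largest $r$ with $C_1b(r)\le1/\lambda$. Then $r\le C\ell$, and the clusters just constructed have size $s\in[c/\lambda,1/\lambda]$. If $\lambda$ is bounded below, take $r=1$ and use isolated sites instead.

Given $\omega$, such a cluster takes each color with probability at least $c$. Its factor in the conditional characteristic function has modulus at most

$$
1-c\big(1-\cos(|\mathbf t|s)\big)\le e^{-c|\mathbf t|^2/\lambda^2}.
$$

The number of these clusters dominates a binomial variable with $c(L/r)^2$ trials and success probability $c$. Finally,

$$
(L/r)^2\ge c\,\mathcal N\,b(\ell)/b(r)\ge c\,\mathcal N\lambda/h .
$$

Averaging over $\omega$ proves the bound. ∎

We can now treat the free energy. Define

$$
\Psi_L(\mathbf h)=\log Z_L+\log E_Le^{\mathbf h\cdot M},\qquad g=\lim_{L\to\infty}L^{-2}\Psi_L,
$$

$$
f=g-g(0),\qquad \mathcal Z_L=Z_Le^{-L^2g(0)} .
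$$

The limit $g$ exists by the usual comparison of boundary conditions. The quantity $\log\mathcal Z_L$ is the finite-size term of Privman and Fisher [16].

**Proposition 6.** *We have $\mathcal Z_L\asymp1$. For admissible $\mathbf h$ and $L\ge C\ell$,*

$$
\log E_Le^{\mathbf h\cdot M}=L^2f(\mathbf h)-\log\mathcal Z_L+O\big(e^{-c\sqrt{\mathcal N}}\big). \tag{6}
$$

*The function $f$ is $C^2$ on $(0,\infty)^n$. At admissible fields, its gradient and Hessian satisfy*

$$
|\nabla f|\le C\theta(\ell),\qquad c\,\mathrm{Id}\le h^2\ell^2f''\le C\,\mathrm{Id},\qquad \mathrm{Lip}(f'')\le Ch^{-3}\ell^{-2}, \tag{7}
$$

*where the Lipschitz constant is taken within distance $h/2$ of $\mathbf h$.*

*Proof.* Partition the torus into blocks. By Eq. (5), the centered variables $h(M_B-E_{L,\mathbf h}M_B)$ have bounded moments. In any pair or triple of blocks of diameter $R$, one block is at distance at least $R/2-C\ell$ from the rest. Proposition 4 and Hölder's inequality bound the corresponding joint cumulant by $Ce^{-cR/\ell}$. Summing over blocks gives

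$$
|\nabla^k\Psi_L|\le C\mathcal Nh^{-k},\qquad k=1,2,3,
$$

the case $k=1$ being Eq. (5) itself. Lemma 5 near $\mathbf t=0$ gives $\Psi_L''\ge c\,\mathcal Nh^{-2}\,\mathrm{Id}$. The Arzelà–Ascoli theorem now yields Eq. (7), together with convergence of the first two derivatives of $L^{-2}\Psi_L$.

For Eq. (6) we integrate the excess magnetization, following the idea of Refs. [2,8]. Compare tori of sides $L\le L'$ at the field $(h'/h)\mathbf h$, where $h'\ge h$, and put $\ell'=\ell(h')$.

If $h'\le1$, apply Proposition 4 and Eq. (5) to one block. By translation invariance, the two magnetizations per site differ by at most $C\theta(\ell')e^{-cL/\ell'}$. If $h'\ge1$, they differ by at most $C\min(e^{-cL},e^{-h'/q})$, by Proposition 4 and the marking in Lemma 2.

As $h'\to\infty$, only color $0$ survives in Eq. (2), and the edge weights sum to $1$. Hence $L^{-2}\Psi_L-L'^{-2}\Psi_{L'}$ tends to zero along the ray. Integrating back from infinity and letting $L'\to\infty$ gives

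$$
|\Psi_L(\mathbf h)-L^2g(\mathbf h)|\le C\int_{\min(h,1)}^1\Big(\frac L{\ell'}\Big)^2e^{-cL/\ell'}\,\frac{dh'}{h'}+Ce^{-cL}.
$$

Since $L/\ell'\ge c\sqrt{\mathcal Nh'/h}$, the right side is $O(e^{-c\sqrt{\mathcal N}})$. This is Eq. (6).

Finally, take equal field components with $L/\ell$ comparable to a large fixed constant. The left side of Eq. (6) is bounded by Lemma 1. Integrating the first bound in Eq. (7) from zero shows that $L^2f(\mathbf h)$ is bounded too. Thus $\log\mathcal Z_L=O(1)$. ∎

## III. Far tail regime of the Potts order-parameter distribution

The variable $M$ takes values in the lattice $L^2(\rho_1,\dots,\rho_n)+\mathbb Z^n$. Our first result expresses its probabilities through the bulk free energy.

**Theorem 1.** *As $L/\ell(h)\to\infty$, uniformly in admissible $\mathbf h$ and in lattice values $\mathbf k$,*

$$
P_L(M=\mathbf k)=\frac{e^{L^2f(\mathbf h)-\mathbf h\cdot\mathbf k}}{\mathcal Z_L\sqrt{\det\big(2\pi L^2f''(\mathbf h)\big)}}
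\Big[e^{-\frac12\mathbf y\cdot(L^2f''(\mathbf h))^{-1}\mathbf y}+o(1)\Big], \tag{8}
$$

*where $\mathbf y=\mathbf k-L^2\nabla f(\mathbf h)$.*

*In particular, let $n=1$, $m=k/L^2$ and $I(m)=\sup_{h>0}[hm-f(h)]$. For each $\varepsilon>0$,*

$$
P_L(M=k)=\frac{1+o(1)}{\mathcal Z_L}\sqrt{\frac{I''(m)}{2\pi L^2}}\;e^{-L^2I(m)} \tag{9}
$$

*as $k/b(L)\to\infty$, uniformly for $m\le1-1/q-\varepsilon$.*

*Proof.* Put $X=h(M-L^2\nabla f(\mathbf h))/\sqrt{\mathcal N}$ and $\Sigma=h^2\ell^2f''(\mathbf h)$. For a fixed real vector $\mathbf s$, apply Eq. (6) at $\mathbf h$ and at $\mathbf h+h\mathbf s/\sqrt{\mathcal N}$, enlarging $A$ if necessary. Taylor's formula and Eq. (7) give

$$
\log E_{L,\mathbf h}e^{\mathbf s\cdot X}=\tfrac12\,\mathbf s\cdot\Sigma\mathbf s+o(1).
$$

Every sequence with $\mathcal N\to\infty$ has a subsequence on which $\Sigma$ converges to a positive definite matrix. Along it, $X$ converges in law to the corresponding Gaussian.

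By Lemma 5, the characteristic function of $X$ is bounded by $\exp[-c\min(|\mathbf s|,|\mathbf s|^2)]$ on the whole domain of Fourier inversion. Dominated convergence gives, uniformly in $\mathbf k$,

$$
\sqrt{\det(2\pi L^2f'')}\;P_{L,\mathbf h}(M=\mathbf k)=e^{-\frac12\mathbf y\cdot(L^2f'')^{-1}\mathbf y}+o(1). \tag{10}
$$

Equation (8) follows from Eq. (6) and the identity

$$
P_L(M=\mathbf k)=e^{-\mathbf h\cdot\mathbf k}\,E_L\big[e^{\mathbf h\cdot M}\big]\,P_{L,\mathbf h}(M=\mathbf k).
$$

For $n=1$, the derivative $f'$ increases continuously and strictly from $0$ to $1-1/q$. Choose $h$ with $f'(h)=m$, so that $I''(m)=1/f''(h)$. This field is admissible for some $A=A(\varepsilon)$. Since $k/b(L)\le C\theta(\ell)/\theta(L)$, Eq. (3) forces $L/\ell\to\infty$. This proves Eq. (9). ∎

To turn Eq. (8) into a power law, we use one further input.

**(F3) Convergence of loops [10].** For $1\le q<4$, the loops separating primal from dual clusters under $\phi$ converge in law, as the mesh tends to zero, to the whole-plane nested $\mathrm{CLE}_\kappa$, with $\kappa=4\pi/\arccos(-\sqrt q/2)$. Loops of spherical diameter above any fixed threshold are matched one-to-one with uniformly close loops.

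In this ensemble, the logarithms of the conformal radii of the loops around a point form a stationary renewal process [17,18]. Its increments exceed $t$ with probability $e^{-(\Delta+o(1))t}$ as $t\to\infty$, where $\Delta$ is given below. We also define $\delta$:

$$
\Delta=1-\frac2\kappa-\frac{3\kappa}{32},\qquad \delta=\frac2\Delta-1 . \tag{11}
$$

The next lemma adapts the circuit coupling of Kesten [19], as used for percolation connectivities by Camia [20].

**Lemma 7.** *For every $\lambda>0$, $\theta(\lambda R)/\theta(R)\to\lambda^{-\Delta}$ as $R\to\infty$. For distinct points $z_1,\dots,z_k$ and $v_i=\lfloor Rz_i\rfloor$, the normalized correlations $\theta(R)^{-k}\,\mathbb E\prod_i\eta_{j_i}(v_i)$ converge.*

*Proof.* The loops determine the clusters up to one global exchange of primal and dual. By self-duality, this exchange is an independent fair coin in any subsequential limit. Thus (F3) also holds with the type of each loop recorded.

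Take $0\le r<\varepsilon$, with $\varepsilon$ less than one third of the distances between the $z_i$. Let $\mathcal A_r$ be the event that every box $v_i+\Lambda_{rR}$ is joined to $v_i+\partial\Lambda_{\varepsilon R}$. For $r=0$ the boxes are single sites.

For $r>0$, sample $\phi$, $\phi(\cdot\mid\mathcal A_0)$ and $\phi(\cdot\mid\mathcal A_r)$ together, edge by edge, using common uniform variables. By FKG, the last two samples dominate the first. Explore outward from each box $v_i+\Lambda_{rR}$ until the first sample shows an open circuit around it. By (F1), all these circuits are found within distance $\varepsilon R$, except with probability $O((r/\varepsilon)^c)$.

Outside the circuits, the two conditioned samples have the same law: each circuit is wired and conditioned to reach its outer boundary. We may therefore make them agree there. In particular, the clusters of the $v_i$ in the second sample and the clusters of the circuits in the third have the same coincidences and the same extent.

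Now replace $\mathcal A_r$ by the subevent that each annulus is crossed by a cluster whose outer loop surrounds $v_i$, and select the outermost such cluster. By the coupling, this changes the conditional law by $O((r/\varepsilon)^c)$.

The subevent, the coincidences of the selected clusters and their extent are all determined by the ordered loops around the $v_i$. Indeed, a selected cluster lies between two consecutive loops, of which the outer leaves the large box and the inner enters the small one. These sequences of loops converge by (F3), since almost surely no limiting loop passes through a given point. The conditional probabilities therefore converge, provided the radii avoid a countable set of discontinuities. Letting $r\to0$, we conclude that, given $\mathcal A_0$, the partition of the $v_i$ into clusters and the rescaled extent of these clusters converge in law.

For $k=1$, this shows that $\theta(\lambda R)/\theta(R)$ converges for a dense set of $\lambda$. As $\theta$ is monotone, it is regularly varying, with some index $-\Delta'$.

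To identify the index, consider two consecutive loops around the origin that bound a primal cluster. By (F1), the probability that some such pair lies at distances at least $R$ and at most $rR$, respectively, is comparable to $\theta(R)/\theta(rR)$, which tends to $r^{\Delta'}$. By (F3) and Koebe's theorem, this is comparable to the probability that the renewal process avoids a given interval of length $\log(1/r)+O(1)$. The latter is $r^{\Delta+o(1)}$ as $r\to0$. Hence $\Delta'=\Delta$.

For general $k$, the conditional expectation of $\prod_i\eta_{j_i}(v_i)$ given $\omega$ depends only on the partition, and it vanishes outside $\mathcal A_0$. By (F1),

$$
\phi(\mathcal A_0)=(1+O(\varepsilon^c))\,\theta(\varepsilon R)^k .
$$

The normalized correlation is thus $1+O(\varepsilon^c)$ times a convergent sequence. It is bounded by Eq. (4), and $\varepsilon$ can be arbitrarily small, so it converges. ∎

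**Lemma 8.** *The functions $F_L(H)=L^2f(H/b(L))$ converge, locally in $C^2$ on $(0,\infty)^n$, to a function $F$. This function has positive definite Hessian and is homogeneous of degree $1+1/\delta$.*

*Proof.* Define

$$
G_R(H)=\frac{\mathbb E\big[M_{\Lambda_{R/4}}\,e^{H\cdot M_{\Lambda_R}/b(R)}\big]}{|\Lambda_{R/4}|\,\theta(R)\;\mathbb E\big[e^{H\cdot M_{\Lambda_R}/b(R)}\big]} .
$$

The proof of Lemma 1 bounds the normalized correlations in $L^{3/2}$ of the rescaled positions. With Lemma 7, this gives convergence of all joint moments of $M_{\Lambda_R}/b(R)$ and $M_{\Lambda_{R/4}}/b(R)$. The growth bound in Lemma 1 allows us to sum the exponential series. Hence $G_R$ converges locally uniformly to a function $G$.

Apply Proposition 4 to two large tori, one with the field on $\Lambda_R$ only and one with the field everywhere. Split $\Lambda_{R/4}$ into blocks, use Eq. (5), and let the tori grow. For $R\ge C\ell$ this gives

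$$
\big|\theta(R)\,G_R(b(R)\mathbf h)-\nabla f(\mathbf h)\big|\le C\theta(\ell)e^{-cR/\ell}.
$$

Fix $H$ and take $\mathbf h=H/b(L)$ and $R=KL$. Then $\ell\asymp L$ and $\nabla F_L(H)=\nabla f(\mathbf h)/\theta(L)$. By Lemma 7, for large $K$,

$$
\limsup_{L\to\infty}\big|\nabla F_L(H)-K^{-\Delta}G(K^{2-\Delta}H)\big|\le C_He^{-c_HK}.
$$

It follows that $\nabla F_L(H)$ converges to $\lim_{K\to\infty}K^{-\Delta}G(K^{2-\Delta}H)$. Replacing $K$ by a multiple of itself shows that this limit is homogeneous of degree $\Delta/(2-\Delta)=1/\delta$.

Integrating from $H=0$, with the first bound in Eq. (7), gives the convergence of $F_L$ and the homogeneity of $F$. The other two bounds give convergence in $C^2$ and positivity of the Hessian. ∎

We define the rescaled density by

$$
p_L(\mathbf x)=b(L)^n\,P_L(M=\mathbf k),
$$

where $\mathbf k$ is a lattice value nearest to $b(L)\mathbf x$. Reference [6] normalizes instead by the root mean square of $M$. That quantity is comparable to $b(L)$, by Lemma 1 and (F1), so the choice affects only the amplitudes.

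Let $\Gamma=\nabla F((0,\infty)^n)$. By Lemma 8, this is an open cone and $\nabla F$ is a bijection onto it. For $u=\nabla F(H_u)\in\Gamma$, set

$$
a_\infty(u)=F(H_u)/\delta,\qquad p_\infty(u)=\det\big(2\pi F''(H_u)\big)^{-1/2}.
$$

Both are positive: homogeneity makes $F(H)$ a positive multiple of $H\cdot F''(H)H$.

**Theorem 2.** *For every $u\in\Gamma$,*

$$
\lim_{x\to\infty}\ \limsup_{L\to\infty}\left|\frac{\mathcal Z_L\;p_L(xu)}{p_\infty(u)\,x^{n(\delta-1)/2}\exp\big(-a_\infty(u)\,x^{\delta+1}\big)}-1\right|=0 . \tag{12}
$$

*For $n=1$ we have $\Gamma=(0,\infty)$, and the amplitudes at $u=1$ satisfy*

$$
p_\infty=\sqrt{a_\infty\,\delta(\delta+1)/(2\pi)}. \tag{13}
$$

*Proof.* Take $H=x^\delta H_u$, so that $\nabla F(H)=xu$, and apply Eq. (8) with $\mathbf h=H/b(L)$. As $L\to\infty$, Lemma 8 gives $\mathbf y/b(L)\to0$, while $L^2f''(\mathbf h)=b(L)^2F_L''(H)$. The Gaussian factor therefore tends to $1$, and the factor in front of the bracket, multiplied by $\mathcal Z_Lb(L)^n$, tends to

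$$
\frac{\exp\big(F(H)-xH\cdot u\big)}{\sqrt{\det(2\pi F''(H))}} .
$$

By homogeneity and Euler's identity,

$$
xH\cdot u-F(H)=\frac{F(H_u)}\delta\,x^{\delta+1},\qquad F''(H)=x^{1-\delta}F''(H_u).
$$

So this limit is the denominator in Eq. (12).

For large $L$ we have $(L/\ell)^2\ge c\,b(L)/b(\ell)\ge c\,x^\delta$, and the constant $A$ can be chosen independently of $x$. The error term in Eq. (8) thus vanishes as $x\to\infty$. For $n=1$, Eq. (13) follows from $F''(H_1)=1/(a_\infty\delta(\delta+1))$. ∎

In particular, every subsequential limit $p^*$ of $p_L$ obeys Eq. (1) with $\psi=n(\delta-1)/2$. Only the bounded factor $\lim\mathcal Z_L^{-1}$ can depend on the subsequence. Equation (13), together with this factor, is the relation between the tail and the Privman–Fisher amplitude proposed by Bruce [2].

Equation (11) gives the following cases.

| Order parameter | $\kappa$ | $\Delta$ | $\delta$ | Tail |
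|---|---|---|---|---|
| Ising | $16/3$ | $1/8$ | $15$ | $x^{7}e^{-a_\infty x^{16}}$ |
| Three states, scalar | $24/5$ | $2/15$ | $14$ | $x^{13/2}e^{-a_\infty x^{15}}$ |
| Three states, vector | $24/5$ | $2/15$ | $14$ | $x^{13}e^{-a_\infty(u)x^{15}}$ |

In the last case, $\Gamma$ contains the ordered direction $(1,1)$ by symmetry. Permuting the colors gives the cones around the other two ordered directions.

Simulations of the three-state model usually record the most frequent color. This observable obeys the same law.

**Corollary.** *For $q=3$, in the range of Eq. (9),*

$$
P_L\big(\max_jN_j-L^2/3=k\big)=(3+o(1))\,P_L\big(N_0-L^2/3=k\big).
$$

*Its tail therefore also has $\psi=13/2$.*

*Proof.* Choose $h$ as in the proof of Eq. (9). Integrating the lower bound on $f''$ over $[h/2,h]$ gives $k\ge c\,\mathcal N/h$. The scalar model in the field $h$ is the two-component model in the field $(h,h)$, with $N_0-L^2/3=M_1+M_2$.

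Sum Eq. (10) for $n=2$ over the values with $M_1+M_2=k$ and $|M_1-M_2|\le T\sqrt{\mathcal N}/h$. Compare the result with Eq. (10) for $n=1$. In the limit, these values carry a fraction of the probability of $M_1+M_2=k$ that tends to $1$ as $T\to\infty$.

For fixed $T$ and large $\mathcal N$, these values satisfy $N_0-N_j=k+M_j>0$ for $j=1,2$. Thus, given $N_0-L^2/3=k$, color $0$ is the strict maximum with probability $1-o(1)$. This conditional law does not depend on $h$, and symmetry between the three colors gives the result. ∎

## IV. Concluding remarks

We have proved the prefactor law for the periodic Potts models with $2\le q<4$, together with its multicomponent form. The proof also identifies the source of the prefactor. On the torus, the free energy in a field has neither a boundary term nor a logarithmic term. The only power of $x$ then comes from the Gaussian fluctuations in the field, which contribute $x^{(\delta-1)/2}$ for each component. Equation (9) holds well beyond the scaling regime, and it allows sampled histograms to be compared with the bulk equation of state without fitting an exponent.

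Several questions remain open here. We have not computed $a_\infty$, and we have shown only that $\mathcal Z_L$ is bounded above and below, not that it converges. The directions outside the cones, including the negative tail of the scalar order parameter for $q>2$, are not covered. Finally, the four-state model needs a replacement for (F2), since its macroscopic clusters are not expected to touch.
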